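\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dPP}{\check{\mathbb{P}}^2}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Inflection lines of generic plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pacini and Testa asked whether a plane curve can be recovered from its
inflection lines, and they showed that this is so for smooth cubics and for
the generic quartic. We prove it for the generic curve of every degree
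$d\geq 4$, in every characteristic other than $2$ and $3$. Over $\CC$ we also
show that about a quarter of the lines suffice, and that the smooth curves
which cannot be recovered form a set whose codimension is quadratic in $d$.
The proofs reduce the problem to the rank of a matrix obtained by evaluating
forms at the flexes.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic different from $2$
and $3$, and let $S=k[x_0,x_1,x_2]$. By a curve of degree $d$ we mean a point
$C=V(F)$ of $\PP S_d$, so a curve may be singular or non-reduced. A curve is
normally given by the coefficients of $F$. One can instead attach to it a
finite configuration of lines, and ask whether the configuration remembers the
curve. The best known example is the set of bitangents. Caporaso and Sernesi
\cite{CS} proved that a generic complex curve of degree $d\geq 4$ is determined
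by its bitangents, and Lehavi \cite{Le} proved the same for every smooth
quartic.

There is a second classical configuration. A line $\ell$ is an
{\bf inflection line} of $C=V(F)$ if $F|_\ell$ vanishes to order at least three
at some point of $\ell$. We write $\Fl(C)\subseteq\dPP$ for the set of these
lines. For a generic curve it has $3d(d-2)$ elements, the cusps of the dual
curve. The following question was raised by Pacini and Testa \cite{PT1,PT2}.

\begin{problem}\label{question}
Let $C$ be a smooth plane curve of degree $d$, or at least a generic one. Is
$C$ the only curve of degree $d$ whose set of inflection lines is $\Fl(C)$?
\end{problem}

In \cite{PT1} the question is answered positively for smooth cubics, and for
the generic quartic when one inflection point is also given. The paper
\cite{PT2} treats the quartics with at least eight hyperflexes, and finds
distinct smooth quartics with the same inflection lines in characteristic
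$13$. The generic quartic is settled in \cite{PT3}. We are not aware of an
answer in any degree $d\geq 5$. In those degrees the bitangent problem can be
solved by applying B\'ezout's theorem to the two dual curves. This does not
work for inflection lines, since common cusps are only guaranteed to account
for $12d(d-2)$ of the $d^2(d-1)^2$ intersections.

We answer Question \ref{question} for the generic curve of every degree, and
we sharpen the answer in two directions.

\begin{thm}\label{main}
Let $d\geq 4$. In statements $(2)$, $(3)$ and $(4)$ assume that $k=\CC$.
\begin{enumerate}
\item Let $C$ be a generic curve of degree $d$. If $D$ is a curve of degree
$d$ with $\Fl(D)=\Fl(C)$, then $D=C$. The same holds if $\Fl(D)$ is finite
and contains $\Fl(C)$.
\item Let $C$ be a generic curve of degree $d$, and choose any $s$ of its
inflection lines. The set of smooth curves of degree $d$ having these $s$
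lines among their inflection lines
\begin{enumerate}
\item[$(i)$] is infinite if $s<d(d+3)/4$,
\item[$(ii)$] is finite if $s\geq d(d+3)/4$, and
\item[$(iii)$] consists of $C$ alone if $s>3d(d+1)/4+1$.
\end{enumerate}
\item There is a smooth curve of degree $d$ having $s$ given generic lines
among its inflection lines if and only if $s\leq d(d+3)/4$.
\item Let $\mathcal{E}$ be the set of smooth curves $C$ of degree $d$ for
which there is a smooth curve $D\neq C$ of degree $d$ with
$\Fl(C)\subseteq\Fl(D)$. The codimension of $\mathcal{E}$ in $\PP S_d$ is
greater than $(d^2-d-16)/40$.
\end{enumerate}
\end{thm}

In each statement, generic means outside a proper Zariski closed subset. Two
things are left open. We do not prove that $\mathcal{E}$ is empty, and we do
not claim that the bound in $(2)(iii)$ is optimal.

The idea is that the first order motion of the inflection lines, as the curve
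moves, reveals the inflection points. Deducing generic injectivity from a
tangent space is the principle behind variational Torelli theorems
\cite{CG,CDT}. We locate the inflection points with a computation of the kind
used for Gaussian maps \cite{Wa}. Statements $(2)$ and $(3)$ also rely on
Harris's theorem \cite{Ha} on the monodromy of the flexes.

Section 2 computes the differential of the map that sends a curve to its
inflection lines. Section 3 finds its rank, which gives $(2)(i)$ and $(3)$.
In Section 4 we prove $(2)(ii)$ and turn Question \ref{question} into a
question about tensors. We construct the required tensors in Section 5, where
we prove $(1)$ and $(2)(iii)$. Section 6 adapts the construction to special
curves and proves $(4)$.

\section{Flexes and their deformations}

From now on $d\geq 4$, and we set
\[N=\dim\PP S_d=\frac{d(d+3)}{2},\qquad n=3d(d-2),\qquad g=\binom{d-1}{2}.\]
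If $C$ is a smooth curve of degree $d$, then $C$ has genus $g$ and
$K_C=\OO_C(d-3)$. The restriction $S_e\to H^0(\OO_C(e))$ is onto for all $e$,
and $H^1(\OO_C(e))=0$ for $e\geq d-2$.

\begin{defn}\label{flexdef}
Let $C=V(F)$ be smooth. A point $p\in C$ is a {\bf flex} if the tangent line
$\ell$ at $p$ meets $C$ there with multiplicity $\kappa\geq 3$. We call
$\kappa$ the {\bf contact order}, and the flex is {\bf simple} if $\kappa=3$.
Choose linear forms $L,M$ with $\ell=V(L)$ and $\{p\}=V(L,M)$, and write
\begin{equation}\label{local}
F=LA+M^\kappa B.
\end{equation}
Then $A(p)\neq 0$ and $B(p)\neq 0$. Put $E=(S/(L))_1$. Multiplication by $A$
is an isomorphism from $E$ onto $(S/(L,M^2))_d$. We define the linear map
$\lambda:S_d\to E$ by
\begin{equation}\label{lambda}
G\equiv A\,\lambda(G) \pmod{(L,M^2)}.
\end{equation}
\end{defn}

For $1\leq j\leq\kappa$ the ideal $(L,M^j)$ defines the divisor $jp$ on $C$.
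In particular, $\lambda(G)=0$ exactly when $G|_C$ vanishes on $2p$. When
several flexes $p_i$ are considered, we write $\ell_i,L_i,M_i,A_i,E_i,\lambda_i$
and $\kappa_i$ for the corresponding data.

\begin{lem}\label{generic}
\begin{enumerate}
\item[$(i)$] Let $C$ be smooth. Suppose that $k=\CC$, or that all the flexes of
$C$ are simple. Then $C$ has finitely many flexes $p_i$, and the divisor
$Z=\sum(\kappa_i-2)p_i$ satisfies $\OO_C(Z)\cong\OO_C(3d-6)$.
\item[$(ii)$] There is a dense open set $\UU\subset\PP S_d$ of smooth curves
which have $n$ flexes, all simple, with $n$ distinct inflection lines.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ The Wronskian of $x_0,x_1,x_2$ is a section of
$\OO_C(3)\otimes K_C^{3}=\OO_C(3d-6)$. Near a point where the tangent line has
contact $\kappa\geq 2$, we can parametrize $C$ formally by $(1,t,y(t))$ with
$y$ of order $\kappa$. The Wronskian is then $y''$. Under either hypothesis
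$\kappa(\kappa-1)\neq 0$ in $k$, so $y''$ has order $\kappa-2$.

$(ii)$ The pairs $p\in\ell$ form a variety of dimension three, and contact of
order at least four imposes four linear conditions on $F$. The triples
$(p,p',\ell)$ with $p\neq p'$ on $\ell$ form a variety of dimension four, and
contact of order at least three at both points imposes $\min\{6,d+1\}\geq 5$
conditions. So a generic curve has neither feature. By $(i)$ it has
$\deg Z=n$ flexes.
\end{proof}

We next see how an inflection line moves with the curve. Let $\eps^2=0$.

\begin{lem}\label{firstorder}
In the notation of Definition \ref{flexdef}, let $3\leq j\leq\kappa$. Suppose
that $G\in S_d$ and $\dot L,\dot M\in S_1$ satisfy
$F+\eps G\in\big(L+\eps\dot L,(M+\eps\dot M)^j\big)$. Then
\[G\equiv A\dot L+jM^{\kappa-1}\dot MB \pmod{(L,M^j)}.\]
In particular, $G\equiv A\dot L$ modulo $(L,M^{j-1})$, and $\lambda(G)$ is the
class of $\dot L$ in $E$.
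\end{lem}

\begin{proof}
Write
\[F+\eps G=(L+\eps\dot L)(A_0+\eps\dot A)+(M+\eps\dot M)^j(B_0+\eps\dot B).\]
Comparing the constant term with \eqref{local} gives $A_0\equiv A$ modulo
$M^j$, and $B_0\equiv M^{\kappa-j}B$ modulo $L$. The claim is then the
coefficient of $\eps$, reduced modulo $(L,M^j)$.
\end{proof}

For $1\leq s\leq n$, let $\II_s$ be the variety of tuples $(C,p_1,\ldots,p_s)$,
where $C\in\UU$ and the $p_i$ are distinct flexes of $C$. We study the map
\[\phi_s:\II_s\longrightarrow(\dPP)^s,\qquad
(C,p_1,\ldots,p_s)\longmapsto(\ell_1,\ldots,\ell_s).\]
The tangent space to $\PP S_d$ at $C$ is
$S_d/\langle F\rangle=H^0(\OO_C(d))$, and the tangent space to $\dPP$ at
$\ell_i$ is $E_i$.

\begin{lem}\label{differential}
The projection $\II_s\to\UU$ is finite and \'etale. The differential of
$\phi_s$ is induced by
\[\Lambda=(\lambda_1,\ldots,\lambda_s):S_d\longrightarrow E_1\oplus\cdots\oplus E_s,\]
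and its kernel is $H^0(\OO_C(d)(-2p_1-\cdots-2p_s))$. In particular, the
differential of $\phi_n$ is injective at every point.
\end{lem}

\begin{proof}
The triples $(V(F),p,\ell)$ such that $F|_\ell$ vanishes to order at least
three at $p$ form a projective bundle over the flag variety. This bundle is
smooth and projective of dimension $N$, and its part over $\UU$ is $\II_1$.
Its tangent vectors are the deformations in Lemma \ref{firstorder} with
$j=\kappa=3$. If $G\in\langle F\rangle$, the lemma gives first
$\dot L\in\langle L\rangle$ and then $3\dot M(p)B(p)=0$. Hence neither $\ell$
nor $p$ moves. So $\II_1\to\UU$ is \'etale and proper, and therefore finite.
The same holds for $\II_s$, which is a union of components of the $s$-fold
fibre product.

The formula for the differential is the last statement of Lemma
\ref{firstorder}. For $s=n$ the kernel is zero because $2n>d^2$.
\end{proof}

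\section{Existence and non-uniqueness answers}

In this section $k=\CC$. We use the following theorem of Harris \cite{Ha}; see
also \cite{Ku}.

\begin{thm}\label{harris}
For $d\geq 4$, the monodromy group of the $n$ flexes of the generic complex
plane curve of degree $d$ is the full symmetric group. Equivalently, $\II_s$
is irreducible for all $1\leq s\leq n$.
\end{thm}

For $e\in\{d,2d\}$ and $0\leq j\leq n$, set
\[\delta_j(e)=h^0(\OO_C(e)(-2p_1-\cdots-2p_j)).\]
By Theorem \ref{harris} and semicontinuity, this number is constant outside a
proper closed subset of $\II_j$. The image of that subset in $\UU$ is again a
proper closed subset. When $k=\CC$ we remove all these images from $\UU$. Then
$\delta_j(e)$ depends neither on $C\in\UU$ nor on the choice of the $j$ flexes.
We compute it by a uniform position argument, in the manner of
\cite[Chapter III]{ACGH}.

\begin{lem}\label{conditions}
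Let $0\leq j\leq n$.
\begin{enumerate}
\item[$(i)$] $\delta_j(d)=\max\{N-2j,0\}$.
\item[$(ii)$] $\delta_j(2d)=0$ if $j>3d(d+1)/4$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $e$, and let $V_j$ be the space whose dimension is $\delta_j=\delta_j(e)$.
For $j<n$, the number $r_j=\delta_j-\delta_{j+1}\leq 2$ is the rank of the
restriction of $V_j$ to $2p$, where $p$ is any one of the remaining $n-j$
flexes. Since $V_{j+1}\subseteq V_j$, the sequence $r_j$ is non-increasing. If
$r_j=0$, then every section in $V_j$ vanishes on $2Z$, and so $V_j=0$ because
$2n>2d^2$.

Clearly $\delta_j\geq\max\{\delta_0-2j,0\}$. We claim that
\begin{equation}\label{wronski}
\delta_{j+1}>\max\{\delta_0-2(j+1),0\}\quad\Longrightarrow\quad
3j\leq d(2e-2d+3).
\end{equation}
Assume the inequality on the left. Then $r_i\leq 1$ for some $i\leq j$, so
$r_j\leq 1$. As $V_j\neq 0$, we get $r_j=1$ and $\delta_j\geq 2$. Take
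independent sections $u,v\in V_j$. Their Wronskian is a nonzero section of
$K_C(2e)$. It vanishes to order at least four at $p_1,\ldots,p_j$, and it
vanishes at each remaining flex because $r_j=1$. Thus
$4j+(n-j)\leq d(d-3+2e)$, which proves \eqref{wronski}.

$(i)$ Here $\delta_0=N$. If the formula fails at an index less than
$\lfloor N/2\rfloor$, then it also fails at $\lfloor N/2\rfloor$, since each
$r_j\leq 2$. So if it fails at all, it fails at some index
$j+1\geq\lfloor N/2\rfloor\geq d+2$. But \eqref{wronski} gives $j\leq d$.

$(ii)$ Here $\delta_0=3d(d+1)/2$. Suppose that $2(j+1)>\delta_0$ and
$\delta_{j+1}>0$. Then $2j\geq\delta_0-1$, while $3j\leq d(2d+3)$ by
\eqref{wronski}. Together these give $d^2-3d-6\leq 0$, so $d=4$. In that case
$j\geq 15$ and $3j\leq 44$, which is impossible.
\end{proof}

This is enough for two parts of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}, $(2)(i)$ and $(3)$]
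If $2s<N$, every nonempty fibre of $\phi_s$ has dimension at least $N-2s>0$.
Since $\II_s\to\UU$ is finite, $(2)(i)$ follows.

If $2s\leq N$, the differential of $\phi_s$ has rank $N-\delta_s(d)=2s$ by
Lemmas \ref{differential} and \ref{conditions}. So $\phi_s$ is dominant.
Suppose instead that $2s>N$. A smooth curve has finitely many inflection
lines, so the $s$-tuples of inflection lines of smooth curves form a
constructible set of dimension at most $N$. This set is not dense in
$(\dPP)^s$.
\end{proof}

\section{Interlude: from curves to tensors}

We return to an arbitrary field $k$. Suppose that two smooth curves $C=V(F)$
and $D=V(F')$ have distinct lines $\ell_1,\ldots,\ell_s$ as common inflection
lines, at flexes $p_i\in C$ and $p_i'\in D$. The points $p_i$ are distinct,
and so are the points $p_i'$. We use the same equation $L_i$ of $\ell_i$ for
both curves, and we mark the other data of $D$ with a prime. Thus $\Lambda$
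and $\Lambda'$ take values in the same space $E_1\oplus\cdots\oplus E_s$.

It will suffice to show that the two curves share many flexes.

\begin{lem}\label{bezout}
If $p_i=p_i'$ for more than $d^2/3$ values of $i$, then $C=D$.
\end{lem}

\begin{proof}
If $p_i=p_i'$, both curves contain the scheme of length three defined by
$(L_i,M_i^3)$. Both curves are irreducible, so B\'ezout's theorem applies.
\end{proof}

When $C$ is generic, sharing the lines forces the curves to share their first
order motions as well.

\begin{lem}\label{tangent}
Suppose that the differential of $\phi_s$ is injective at every point. Then
there is a dense open set $\UU'\subseteq\UU$ with the following property. Let
$\ell_1,\ldots,\ell_s$ be distinct inflection lines of $C\in\UU'$, and let $D$
be a curve of degree $d$ such that $\Fl(D)$ is finite and contains them. Then
$D\in\UU$ and $\Lambda(S_d)=\Lambda'(S_d)$.
\end{lem}

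\begin{proof}
The variety $\II_s$ is smooth of pure dimension $N$, and $\phi_s$ has finite
fibres. So the closure $Y$ of the image, with its reduced structure, has pure
dimension $N$. Its singular locus $Y_1$ has smaller dimension.

Consider the tuples $(D,\ell_1,\ldots,\ell_s)$ such that $D\notin\UU$, the set
$\Fl(D)$ is finite, and all $\ell_i\in\Fl(D)$. They form a constructible set
with finite fibres over $\PP S_d\setminus\UU$. Hence the closure $Y_2$ of its
image in $(\dPP)^s$ has dimension less than $N$.

It follows that $\phi_s^{-1}(Y_1\cup Y_2)$ has dimension less than $N$. Let
$\UU'$ be the complement of its image in $\UU$. For $C$ and $D$ as in the
statement, the point $y=(\ell_1,\ldots,\ell_s)$ is not in $Y_2$, so $D\in\UU$.
It is not in $Y_1$, so $\dim T_yY=N$. By Lemma \ref{differential}, both
$\Lambda(S_d)$ and $\Lambda'(S_d)$ are subspaces of $T_yY$ of dimension $N$.
\end{proof}

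\begin{proof}[Proof of Theorem \ref{main}, $(2)(ii)$]
For $2s\geq N$ the differential of $\phi_s$ is injective, by Lemmas
\ref{differential} and \ref{conditions}. If $C\in\UU'$, then every smooth
curve in question lies in $\UU$ by Lemma \ref{tangent}. These curves therefore
come from a single fibre of $\phi_s$, which is finite.
\end{proof}

We now explain how the space $\Lambda(S_d)$ can locate a flex. In the next
lemma, $M_i$ also denotes its own class in $E_i$. We allow a subspace $U$ of
$S_d$ because we will need one in Section 6.

\begin{lem}\label{criterion}
Let $C$ and $D$ be as at the start of this section, and let $U\subseteq S_d$ be
a subspace with $\Lambda(U)\subseteq\Lambda'(S_d)$. Suppose that
$Q\in U\otimes U$ and $a_1,\ldots,a_s\in k$ satisfy
\[(\lambda_i\otimes\lambda_i)(Q)=a_i\,M_i\otimes M_i\qquad\text{for all } i.\]
Let $I=\{i\mid a_i=0\}$, and suppose that
\begin{equation}\label{vanishing}
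H^0\Big(\OO_D(2d)\big(-2\textstyle\sum_{i\in I}p_i'\big)\Big)=0.
\end{equation}
Then $p_j=p_j'$ for every $j\notin I$. Condition \eqref{vanishing} holds
whenever $|I|>d^2$.
\end{lem}

\begin{proof}
Choose a linear map $\theta:U\to S_d$ with $\Lambda'\circ\theta=\Lambda|_U$.
Write $Q=\sum G_\nu\otimes H_\nu$ with $G_\nu,H_\nu\in U$, and consider the
form
\[H=\sum\theta(G_\nu)\,\theta(H_\nu)\in S_{2d}.\]
Applying \eqref{lambda} on the curve $D$, we get for every $i$
\begin{equation}\label{congruence}
H\equiv (A_i')^2\sum\lambda_i(G_\nu)\lambda_i(H_\nu)\equiv a_i(A_i')^2M_i^2
\pmod{(L_i,(M_i')^2)}.
\end{equation}
Thus $H|_D$ vanishes on $2p_i'$ for all $i\in I$, and $H|_D=0$ by
\eqref{vanishing}. Now let $j\notin I$ and evaluate \eqref{congruence} at
$p_j'$. Since $a_j\neq 0$ and $A_j'(p_j')\neq 0$, we find $M_j(p_j')=0$. The
only point of $\ell_j$ at which $M_j$ vanishes is $p_j$.

The last statement holds because $\deg\OO_D(2d)=2d^2$.
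\end{proof}

So we need tensors $Q$ for which many of the $a_i$ vanish, but not all.

\section{The generic case: an evaluation matrix}

We work in the ring $S\otimes_kS$. For a vector $q=(\xi_0,\xi_1,\xi_2)\in k^3$,
put
\[\omega_q=\xi_0\,x_1\wedge x_2+\xi_1\,x_2\wedge x_0+\xi_2\,x_0\wedge x_1,
\qquad F_q=\sum_{i=0}^2\xi_i\frac{\partial F}{\partial x_i},\]
where $u\wedge v=u\otimes v-v\otimes u$. If $q\neq 0$, then
$\omega_q=u\wedge v$ for some linear forms $u,v$ vanishing at $q$. We fix a
coordinate vector for each flex, so that forms can be evaluated there.

\begin{lem}\label{formula}
Let $p$ be a flex of a smooth curve $V(F)$. There is a constant $c\neq 0$ such
that, for all $h_1,h_2\in S_{d-2}$ and all $q_1,q_2\in k^3$,
\[(\lambda\otimes\lambda)\big((h_1\otimes h_2)\,\omega_{q_1}\omega_{q_2}\big)
=c\cdot(h_1h_2F_{q_1}F_{q_2})(p)\cdot M\otimes M.\]
\end{lem}

\begin{proof}
Complete $L,M$ to a basis of $S_1$ by a form $X$ with $X(p)=1$. Let
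$\pi:S\to k[t]/(t^2)$ be the ring homomorphism sending $L,M,X$ to $0,t,1$. It
identifies $E$ with $k[t]/(t^2)$, and under this identification
$\lambda(G)=\pi(G)/\pi(A)$. Therefore $\lambda\otimes\lambda$ is given by the
ring homomorphism
\[\pi\otimes\pi:S\otimes S\longrightarrow k[t_1,t_2]/(t_1^2,t_2^2),\]
followed by division by the unit $\pi(A)\otimes\pi(A)$.

In the exterior algebra of $S_1$ we have
$\omega_q\wedge L=L(q)\,x_0\wedge x_1\wedge x_2$. Hence the image of $\omega_q$
in $\bigwedge^2E$ is $\gamma L(q)\,X\wedge M$, where $\gamma\neq 0$ does not
depend on $q$. So $(\pi\otimes\pi)(\omega_q)=\gamma L(q)(t_2-t_1)$. Now
\[(t_2-t_1)^2=-2t_1t_2,\]
and this element is annihilated by $t_1$ and $t_2$. The left side of the
formula is thus
\[-2\gamma^2A(p)^{-2}\,h_1(p)h_2(p)\,L(q_1)L(q_2)\,t_1t_2.\]
Finally, $t_1t_2$ corresponds to $M\otimes M$, and $F_q(p)=A(p)L(q)$ by
\eqref{local}. We can take $c=-2\gamma^2A(p)^{-4}$.
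\end{proof}

By Lemma \ref{formula}, the vectors $(a_i)$ available in Lemma \ref{criterion}
come from evaluating the forms $h_1h_2F_{q_1}F_{q_2}$ at the flexes. We show
that the resulting evaluation matrix has maximal rank.

\begin{thm}\label{maxrank}
Let $C=V(F)\in\UU$ have flexes $p_1,\ldots,p_n$. The forms
$h_1h_2F_{q_1}F_{q_2}$, with $h_1,h_2\in S_{d-2}$ and $q_1,q_2\in k^3$, give an
evaluation matrix of rank $n$ at these points. Consequently, for each $j$ there
is a tensor $Q_j\in S_d\otimes S_d$ with
\[(\lambda_i\otimes\lambda_i)(Q_j)=
\begin{cases} M_j\otimes M_j & \text{if } i=j,\\ 0 & \text{if } i\neq j.\end{cases}\]
\end{thm}

\begin{proof}
The partial derivatives of $F$ have no common zero on $C$, so they define an
exact sequence of vector bundles
\[0\longrightarrow\mathcal{K}\longrightarrow\OO_C^{3}\longrightarrow\OO_C(d-1)
\longrightarrow 0.\]
By Euler's relation, $(x_0,x_1,x_2)$ defines a line subbundle
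$\OO_C(-1)\subset\mathcal{K}$. Since $\det\mathcal{K}=\OO_C(1-d)$, the quotient
is $\OO_C(2-d)$. Hence $H^1(\mathcal{K}(e))=0$ for $e\geq 2d-4$, and for such
$e$ the partial derivatives give a surjection
\[H^0(\OO_C(e))^3\longrightarrow H^0(\OO_C(e+d-1)).\]
The products $h_1h_2$ span $S_{2d-4}$. Using the surjection for $e=2d-4$ and
then for $e=3d-5$, we see that our forms span $H^0(\OO_C(4d-6))$.

By Lemma \ref{generic}, $Z=p_1+\cdots+p_n$ and
\[H^1(\OO_C(4d-6)(-Z))\cong H^1(\OO_C(d))=0.\]
So the evaluation map $H^0(\OO_C(4d-6))\to k^n$ is onto, which proves the first
statement. The second follows from Lemma \ref{formula} by taking linear
combinations.
\end{proof}

We can now answer Question \ref{question} for the generic curve.

\begin{proof}[Proof of Theorem \ref{main}, $(1)$]
By Lemma \ref{differential}, we may apply Lemma \ref{tangent} with $s=n$. Let
$C\in\UU'$, and suppose that $\Fl(D)$ is finite and contains $\Fl(C)$. Then $D$
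is smooth and $\Lambda(S_d)=\Lambda'(S_d)$. Fix $j$, and apply Lemma
\ref{criterion} with $U=S_d$ and $Q=Q_j$. Since $|I|=n-1>d^2$, we obtain
$p_j=p_j'$. This holds for all $j$, so $C=D$ by Lemma \ref{bezout}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(2)(iii)$]
Here $2s\geq N$, so Lemma \ref{tangent} applies by Lemmas \ref{differential}
and \ref{conditions}. Let $C\in\UU'$, and let $D$ be a smooth curve sharing the
chosen lines $\ell_1,\ldots,\ell_s$. Then $D\in\UU$ and
$\Lambda(S_d)=\Lambda'(S_d)$. For $j\leq s$, take $U=S_d$ and $Q=Q_j$ in Lemma
\ref{criterion}. We have $|I|=s-1>3d(d+1)/4$, so \eqref{vanishing} follows from
Lemma \ref{conditions} $(ii)$ applied to $D$. Hence $p_j=p_j'$ for all
$j\leq s$. As $s>d^2/3$, Lemma \ref{bezout} gives $C=D$.
\end{proof}

\section{Special curves}

In this section $k=\CC$. The set $\mathcal{E}$ of Theorem \ref{main} $(4)$ is
constructible. We assume that it is nonempty, and we let $c$ be its
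codimension. A curve in $\mathcal{E}$ may have flexes of high contact order, or
several flexes on one line. Also, only a subspace of its deformations is
available to us. We first describe this subspace.

\begin{lem}\label{family}
There are distinct smooth curves $C$ and $D$ of degree $d$, and a subspace
$U\subseteq S_d$ of codimension $c$, with the following properties. Let
$p_1,\ldots,p_r$ be all the flexes of $C$, and take $L_i=L_j$ whenever
$\ell_i=\ell_j$. Each $\ell_i$ is the inflection line of $D$ at a flex $p_i'$,
and for every $G\in U$:
\begin{enumerate}
\item[$(i)$] there is $G'\in S_d$ with $\lambda_i'(G')=\lambda_i(G)$ for all
$i$;
\item[$(ii)$] $G\equiv A_i\lambda_i(G)$ modulo $(L_i,M_i^{\kappa_i-1})$ for all
$i$;
\item[$(iii)$] $\lambda_i(G)=\lambda_j(G)$ whenever $\ell_i=\ell_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the tuples $\big(C,D,(p_i,\ell_i,p_i')_{i=1}^r\big)$ in which $C\neq D$
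are smooth, the $p_i$ are all the flexes of $C$, and $\ell_i$ is an inflection
line of $C$ at $p_i$ and of $D$ at $p_i'$. Sort them according to $r$, the
contact orders $\kappa_i$ on $C$, and the set of pairs $(i,j)$ with
$\ell_i=\ell_j$. We obtain finitely many constructible sets, whose images under
the projection to $C$ cover $\mathcal{E}$. One of these sets contains a smooth
irreducible variety $T$ whose image has dimension $N-c$.

At a generic point of $T$, the differential of $T\to\PP S_d$ has rank $N-c$.
Let $U\subseteq S_d$ be the preimage of its image in $S_d/\langle F\rangle$.
Each $G\in U$ comes from a tangent vector to $T$, that is, from a deformation
\[F+\eps G,\qquad F'+\eps G',\qquad L_i+\eps\dot L_i\]
together with deformations of the points $p_i$ and $p_i'$. The contact
conditions and the equalities $\ell_i=\ell_j$ hold identically on $T$, so they
hold for this deformation. The three statements now follow from Lemma
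\ref{firstorder}, used with $j=\kappa_i$ on $C$ and with $j=3$ on $D$.
\end{proof}

Fix $C$, $D$ and $U$ as in the lemma. Call a flex of $C$ {\bf ordinary} if it
is simple and no other flex of $C$ has the same inflection line. Number the
flexes so that the ordinary ones are $p_1,\ldots,p_s$. Choose a point $q_0$
lying on no inflection line of $C$, and set
\[W=\{h\in S_{d-2}\mid h\Theta\in U\text{ for all }\Theta\in S_2
\text{ with }\Theta(q_0)=0\}.\]
The forms $\Theta$ make up a space of dimension five, so
\begin{equation}\label{dimW}
\dim W\geq\binom{d}{2}-5c.
\end{equation}
We regard $W$ as a subspace of $H^0(\OO_C(d-2))$.

\begin{lem}\label{special}
If $p_i$ is not ordinary, then every $h\in W$ vanishes on the divisor
$(\kappa_i-2)p_i$ of $C$.
\end{lem}

\begin{proof}
Since $q_0\notin\ell_i$, every quadratic form on $\ell_i$ is the restriction of
some $\Theta$ with $\Theta(q_0)=0$.

Suppose first that $\kappa_i\geq 4$. Let $t$ be an affine coordinate on
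$\ell_i$ centred at $p_i$, and let $f\in\CC[[t]]$ be the expansion of $h/A_i$
along $\ell_i$. By Lemma \ref{family} $(ii)$, both $t^2f$ and $tf$ are
congruent modulo $t^{\kappa_i-1}$ to polynomials of degree at most one. The
condition on $t^2f$ gives $f(0)=0$. Then $t^2$ divides $tf$, and the condition
on $tf$ shows that $t^{\kappa_i-2}$ divides $f$. Thus
$h\in(L_i,M_i^{\kappa_i-2})$, as required.

Suppose now that $\kappa_i=3$ and $\ell_i=\ell_j$ for some $j\neq i$. Take
$\Theta$ restricting to $M_j^2$ on this line. Then $\lambda_j(h\Theta)=0$, so
$\lambda_i(h\Theta)=0$ by Lemma \ref{family} $(iii)$. Since
$\Theta(p_i)\neq 0$, we get $h(p_i)=0$.
\end{proof}

Let $P\subseteq H^0(\OO_C(2d-4))$ be the span of the products of two elements
of $W$. Choose points $q_1,q_2$ spanning a line that is not tangent to $C$.
Then $F_{q_1}$ and $F_{q_2}$ have no common zero on $C$. Put
\[R=F_{q_1}P+F_{q_2}P\subseteq H^0(\OO_C(3d-5)).\]
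The next lemma takes the place of Theorem \ref{maxrank}.

\begin{lem}\label{rank}
If $c\leq(d^2-d-16)/40$, then the evaluation map $R\to\CC^s$ at the ordinary
flexes has rank at least $d^2+2$.
\end{lem}

\begin{proof}
By \eqref{dimW}, $m=\dim W$ is positive. Let $\nu_1<\cdots<\nu_m$ be the orders
of vanishing of the elements of $W$ at some point of $C$. The orders
\[2\nu_1<\nu_1+\nu_2<\cdots<\nu_1+\nu_m<\nu_2+\nu_m<\cdots<2\nu_m\]
all occur in $P$, so $\dim P\geq 2m-1$.

A relation $F_{q_1}\alpha+F_{q_2}\beta=0$ with $\alpha,\beta\in P$ has the form
$(\alpha,\beta)=\eta\,(F_{q_2},-F_{q_1})$ for some $\eta\in H^0(\OO_C(d-3))$.
Hence $\dim R\geq 2\dim P-g$.

By Lemma \ref{special}, an element of $R$ that vanishes at the ordinary flexes
vanishes on the whole divisor $Z$ of Lemma \ref{generic}. So the kernel of the
evaluation map lies in $H^0(\OO_C(3d-5)(-Z))\cong H^0(\OO_C(1))$, which has
dimension three. By \eqref{dimW}, the rank is at least
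\[4m-2-g-3\;\geq\;\frac{3d^2-d-12}{2}-20c\;\geq\;d^2+2.\qedhere\]
\end{proof}

We finish with the last part of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}, $(4)$]
Suppose that $c\leq(d^2-d-16)/40$. By Lemma \ref{rank}, $s\geq d^2+2$. The
lines $\ell_1,\ldots,\ell_s$ are distinct and $C\neq D$, so by Lemma
\ref{bezout} we have $p_i=p_i'$ for at most $d^2/3$ indices $i\leq s$. Choose
a set $I_0\subset\{1,\ldots,s\}$ of $d^2+1$ elements containing all these
indices. By Lemma \ref{rank}, there is $\Psi\in R$ such that $\Psi(p_i)=0$ for
all $i\in I_0$, while $\Psi(p_j)\neq 0$ for some $j\leq s$.

The section $F_{q_0}\Psi$ is a sum of products $h_1h_2F_{q_0}F_q$ with
$h_1,h_2\in W$ and $q\in\{q_1,q_2\}$. Let $Q$ be the corresponding sum of the
tensors $(h_1\otimes h_2)\,\omega_{q_0}\omega_q$. Because $\omega_{q_0}=u\wedge v$
with $u$ and $v$ vanishing at $q_0$, the definition of $W$ shows that
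$Q\in U\otimes U$. By Lemma \ref{formula}, there are nonzero constants $c_i$
with
\[(\lambda_i\otimes\lambda_i)(Q)=c_i\,F_{q_0}(p_i)\,\Psi(p_i)\,M_i\otimes M_i
\qquad\text{for } i=1,\ldots,s.\]
Moreover $F_{q_0}(p_i)\neq 0$, since $q_0\notin\ell_i$.

By Lemma \ref{family} $(i)$, we can apply Lemma \ref{criterion} to $Q$. The set
$I$ of that lemma contains $I_0$ and does not contain $j$. As $|I|>d^2$, we
conclude that $p_j=p_j'$. But then $j\in I_0$, a contradiction.
\end{proof}

\end{document}
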